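\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\VB}{VB}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\def\sHom{\mathop{\mathcal{H}\!\mathit{om}}\nolimits}
\def\sExt{\mathop{\mathcal{E}\!\mathit{xt}}\nolimits}
\def\tX{\tilde X} \def\tA{\tilde A} \def\La{\Lambda} \def\om{\omega}
\def\rH{\mathrm H} \def\gM{\mathfrak m} \def\gN{\mathfrak n}
\def\kO{\mathcal O} \def\kI{\mathcal I} \def\kJ{\mathcal J}
\def\kF{\mathcal F} \def\kG{\mathcal G} \def\kK{\mathcal K}
\def\kN{\mathcal N} \def\kP{\mathcal P} \def\kW{\mathcal W}
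\def\ol{\overline}

\title[On Kahn's reduction]{On Kahn's reduction for non-commutative surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahn's theorem, as extended by Drozd and Gavran, classifies the Cohen--Macaulay modules over a normal non-commutative surface singularity by vector bundles on a curve. We give a short proof. Its main point is that two modules with the same reduction become isomorphic after adding a free module, which can then be cancelled.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Cohen--Macaulay module over a normal surface singularity can be replaced by a vector bundle on a resolution, and the bundles that arise are called \emph{full}. Artin and Verdier \cite{av} and Esnault \cite{es} used this method for rational singularities. For an arbitrary normal singularity, Kahn \cite{Kahn} showed that a full bundle is determined by its restriction to a suitable cycle, and he described the restrictions that occur. His theorem underlies the classification of modules over simple elliptic and cusp singularities \cite{Kahn,dgk}; see also the survey \cite{bd}. Drozd and Gavran \cite[Theorem~2.13]{dg} extended it to maximal orders by adapting Kahn's method, and we know of no proof by another method. The hard part is uniqueness. In \cite{dg}, non-abelian cohomology identifies the liftings of a bundle from one infinitesimal neighbourhood to the next with the orbits of an automorphism group. At the first step the full liftings give an open orbit, at each later step there is only one orbit, and the resulting isomorphisms are assembled in the limit.

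Here we prove the whole theorem of Drozd and Gavran (Theorem~\ref{main}) without this analysis of liftings. Given full bundles $\kF$ and $\kG$ with isomorphic reductions, we construct one exact sequence
\[
 0\to\kP\to\kF\oplus\kP\to\kG\to0
\]
with $\kP$ free, show that it splits, and cancel $\kP$. Both the construction and the splitting come from the vanishing of one natural map of $\Ext$-groups (Proposition~\ref{key}). The criterion for fullness is reduced to a remark on orders of poles (Proposition~\ref{poles}), so Wahl's lemma and its spectral sequence are not needed either. The proof works over any residue field.

Proposition~\ref{full} and Lemmas~\ref{vanish} and~\ref{lift} follow \cite{Kahn,dg}, and their proofs are included for completeness. Two further ideas are taken from the proofs in \cite{dg}: multiplying by sections of the ideal of the cycle, and generating a sheaf by copies of a canonical sheaf in order to apply duality. Deducing an isomorphism from the annihilation of $\Ext^1$ is in the spirit of Maranda's theorem \cite{ma}, and sequences of the above shape are familiar from Riedtmann's work on degenerations \cite{ri}. Numbered statements of \cite{Kahn} are cited after \cite{dg}.

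\section{Preliminaries}

Let $R$ be a complete noetherian local normal domain of dimension $2$, with maximal ideal $\gM$ and field of fractions $K$, and let $X=\Spec R$. Modules are left modules unless stated otherwise, and $m\kF$ is the direct sum of $m$ copies of $\kF$.

\begin{defin}
A \emph{normal non-commutative surface singularity} is a maximal $R$-order $A$ in a central simple $K$-algebra $Q$. A \emph{resolution} of it consists of a proper birational morphism $\pi:\tX\to X$, with $\tX$ normal, and a coherent sheaf $\tA$ of maximal $\kO_{\tX}$-orders in $Q$ whose stalks contain $A$ and have global dimension at most $2$.

We write $\CM(A)$ for the category of (maximal) \emph{Cohen--Macaulay} $A$-modules, that is, of finitely generated $A$-modules reflexive over $R$. A \emph{vector bundle} over a sheaf of algebras $B$ is a coherent $B$-module with projective stalks. These form the category $\VB(B)$.
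\end{defin}

This is the setting of \cite[Section~2]{dg}, except that there $R$ is also required to have an algebraically closed coefficient field. Fix $A$ and a resolution. As in \cite{dg}, the reduced closed fibre $E$ is assumed to be a curve. It is connected and projective, and it contains all closed points of $\tX$. Its complement $U$ is identified with $X\setminus\{\gM\}$, and $\tA|_U=A|_U$ by maximality. We put $\kO=\kO_{\tX}$ and $\rH^i(\kN)=\rH^i(\tX,\kN)$. Unadorned $\Hom$, $\Ext$ and $\otimes$, and their sheaf versions, are taken over $\tA$. Let $\om$ be the dualizing sheaf of $\tX$ and $\om_{\tA}=\sHom_\kO(\tA,\om)$.

We rely on four classical results.
\begin{enumerate}
\item[(A)] \emph{Maximal orders} \cite[\S\S11,\,18]{rei}. A maximal order over a noetherian normal domain is reflexive over it. A maximal order in $Q$ over a discrete valuation ring is hereditary, and its non-zero two-sided fractional ideals form a cyclic group generated by the radical.
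\item[(B)] \emph{Formal functions and Grothendieck's existence theorem} \cite[3.2.1, 4.1.5, 4.2.2, 5.1.4]{ega}. For a coherent $\kO$-module $\kN$, the $R$-module $\rH^i(\kN)$ is finitely generated, equals $\varprojlim\rH^i(\kN/\gM^n\kN)$, and is zero for $i\ge2$. Completion is an equivalence between coherent sheaves on $\tX$ and on its formal completion along $E$.
\item[(C)] \emph{Duality} \cite[Theorem on p.~188]{lip}. For a coherent $\kO$-module $\kN$, the module $\rH^1_E(\kN)$ is the Matlis dual of $\Ext^1_\kO(\kN,\om)$, functorially in $\kN$.
\item[(D)] \emph{Krull--Schmidt cancellation} \cite[(6.12), (6.15)]{cr}. For finitely generated $A$-modules, $M\oplus P\simeq N\oplus P$ implies $M\simeq N$.
\end{enumerate}
Here (C) takes the place of the Serre duality on the curve used in \cite{dg}.

A torsion free sheaf will be regarded as a subsheaf of its generic fibre. Containment in a reflexive sheaf can then be tested in codimension $1$. A \emph{divisorial ideal} is a non-zero coherent $\tA$-subbimodule of $Q$ that is reflexive over $\kO$. For instance, $\om_{\tA}$ is a divisorial ideal, once its generic fibre $\Hom_K(Q,K)$ is identified with $Q$ by the reduced trace.

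\begin{lemma}\label{ideals}
A coherent left or right $\tA$-module is a vector bundle if and only if it is reflexive over $\kO$. The divisorial ideals form a commutative group under multiplication. If $\kJ$ is one of them, then $\sHom(\kJ,-)\simeq\kJ^{-1}\otimes-$, and $\kJ\otimes\kF=\kJ\kF$ is a vector bundle for every $\kF\in\VB(\tA)$.
\end{lemma}
\begin{proof}
Vector bundles are reflexive because $\tA$ is. By (A), a reflexive module agrees with its double $\tA$-dual in codimension $1$, hence everywhere. So it is locally a second syzygy, and therefore locally projective.

The $\kO$-module $\kJ\otimes\kF$ is locally a summand of some $m\kJ$, so it is reflexive and equals $\kJ\kF$. In particular, products of divisorial ideals are divisorial. So is $\kJ^{-1}=\sHom(\kJ,\tA)=\{q\mid\kJ q\subseteq\tA\}$. The equalities $\kJ\kJ'=\kJ'\kJ$ and $\kJ\kJ^{-1}=\tA$ hold in codimension $1$ by (A), hence everywhere. The formula for $\sHom(\kJ,-)$ holds because $\kJ$ is locally projective.
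\end{proof}

Call a morphism of coherent sheaves \emph{almost surjective} if its cokernel is supported at finitely many closed points. A coherent $\tA$-module $\kN$ is \emph{generically globally generated}, or briefly \emph{generically generated}, if there is an almost surjection $m\tA\to\kN$. For a bimodule this refers to the left action.

\begin{lemma}\label{onto}
If $\kF\in\VB(\tA)$, then $\Ext^1(\kF,-)$ takes almost surjections to surjections. In particular, so does $\rH^1$.
\end{lemma}
\begin{proof}
The group $\Ext^i(\kF,\kN)=\rH^i(\sHom(\kF,\kN))$ vanishes for $i=2$, and also for $i=1$ when $\kN$ is supported at finitely many closed points. Apply this to the kernel and the cokernel, respectively.
\end{proof}

\section{Kahn's reduction}

For $M\in\CM(A)$, let $\pi^\dagger M$ be the double $\tA$-dual of $\tA\otimes_AM$. Equivalently, it is the vector bundle in $K\otimes_RM$ that agrees with $\tA M$ in codimension $1$. A bundle isomorphic to some $\pi^\dagger M$ is called \emph{full}.

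\begin{prop}[Cf. {\cite[Proposition~1.2]{Kahn}, \cite[Theorem~2.1]{dg}}]\label{full}
A bundle $\kF\in\VB(\tA)$ is full if and only if it is generically generated and $\rH^0(\kF)=\rH^0(U,\kF)$. Moreover, $\rH^0(\pi^\dagger M)=M$ for all $M\in\CM(A)$.
\end{prop}
\begin{proof}
If $\kF=\pi^\dagger M$, then $M$ generates $\kF$ in codimension $1$, and
\[
 M\subseteq\rH^0(\kF)\subseteq\rH^0(U,\kF)=\rH^0(U,M)=M.
\]
Conversely, let the two conditions hold and put $M=\rH^0(\kF)$. The sheaf of $M$ agrees with $\kF$ on $U$. So the second condition gives $M=\rH^0(U,M)$, that is, $M\in\CM(A)$. The first then gives $\kF=\pi^\dagger M$.
\end{proof}

\begin{defin}[{\cite[Definition~2.6]{dg}}]
Let $\kI\subset\tA$ be an ideal that is locally of the form $a\tA=\tA a$ with $a$ a non-zero-divisor, and suppose that $\La=\tA/\kI$ has support $E$. Put $\om_\La=\sExt^1(\La,\om_{\tA})$. Then $\kI$ is a \emph{weak reduction cycle} if $\kI/\kI^2$ is generically generated and $\rH^1(\kI/\kI^2)=0$. It is a \emph{reduction cycle} if, in addition, $\om_\La^\vee=\sHom_\La(\om_\La,\La)$ is generically generated.
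\end{defin}

For the rest of the paper $\kI$ is a weak reduction cycle. Note that it is a divisorial ideal. We put $\La_n=\tA/\kI^n$ and denote reduction modulo $\kI$, of sheaves and of morphisms, by a bar. \emph{Kahn's reduction functor} is $R_\kI(M)=\ol{\pi^\dagger M}$, and a bundle over $\La$ is \emph{full} if it is isomorphic to some $R_\kI(M)$.

\begin{lemma}\label{nak}
For large $n$ we have $\gM^n\tA\subseteq\kI$ and $\kI^n\subseteq\gM\tA$. If $p$ is a morphism in $\VB(\tA)$ and $\bar p$ is surjective, then $p$ is surjective and $\ker p$ is a vector bundle with reduction $\ker\bar p$. If $\bar p$ is bijective, so is $p$.
\end{lemma}
\begin{proof}
The first inclusion holds because $\La$ is supported on $E$. For the second, let $a$ be a local generator of $\kI$ as in the definition, so that $\kI^n=a^n\tA$. The characteristic polynomial of $a$ acting on $Q$ has regular coefficients, since $\tX$ is normal. At a generic point of $E$ the element $a$ lies in the radical, by (A). So the non-leading coefficients vanish on $E$, and $a$ is nilpotent modulo $\gM\tA$ by the Cayley--Hamilton theorem.

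Nakayama's lemma therefore applies to $\kI$ at all points of $E$, in particular at all closed points of $\tX$. The remaining claims follow, since a surjection onto a vector bundle splits locally.
\end{proof}

\begin{lemma}[Cf. {\cite[Proposition~2.8]{dg}}]\label{vanish}
A bundle $\kF\in\VB(\tA)$ is generically generated if and only if $\ol\kF$ is. In this case $\rH^1(\kI\kF)=0$.
\end{lemma}
\begin{proof}
Only the case where $\ol\kF$ is assumed generically generated needs an argument. Put $G_n=\kI^n\kF/\kI^{n+1}\kF$. Tensoring with $\kI$ turns an almost surjection $m\La\to G_n$ into an almost surjection $m(\kI/\kI^2)\to G_{n+1}$. By induction and Lemma~\ref{onto}, every $G_n$ with $n\ge1$ is generically generated and has $\rH^1(G_n)=0$. Hence $\rH^1(\kI\kF)=\varprojlim\rH^1(\kI\kF/\kI^n\kF)=0$ by (B) and Lemma~\ref{nak}. Thus the sections of $\ol\kF$ lift to $\kF$, and by Nakayama's lemma they generate $\kF$ at the generic points of $E$. On $U$ the global sections generate $\kF$ because $X$ is affine.
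\end{proof}

\begin{lemma}[Cf. {\cite[proof of Theorem~2.13]{dg}}]\label{lift}
Every $F_2\in\VB(\La_2)$ is isomorphic to $\kF/\kI^2\kF$ for some $\kF\in\VB(\tA)$.
\end{lemma}
\begin{proof}
Cover $E$ by two affine open sets. Projective modules, and isomorphisms between them, lift modulo nilpotent ideals. So a bundle $F_n$ over $\La_n$ lifts to $\La_{n+1}$ on each of the two sets, and the two lifts can be glued on the affine intersection to a bundle $F_{n+1}$. By (B) and Lemma~\ref{nak}, there is a coherent $\tA$-module $\kF$ with $\kF/\kI^n\kF\simeq F_n$ for all $n\ge2$. (The action of $\tA$ is a morphism of coherent sheaves, so (B) applies to it too.)

Let $x$ be a closed point, with maximal ideal $\gN\subset\kO_x$. Each $\kF_x/\gN^k\kF_x$ is projective over $\tA_x/\gN^k\tA_x$. A projective cover of the completion of $\kF_x$ is therefore bijective modulo every $\gN^k$, hence bijective. So $\kF_x$ is projective.
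\end{proof}

Let $F_2\in\VB(\La_2)$ have reduction $F$. Applying $\kI^{-1}\otimes-$ to the exact sequence $0\to\kI\otimes F\to F_2\to F\to0$ yields
\begin{equation}\label{seq}
 0\to F\to\kI^{-1}\otimes F_2\to\kI^{-1}\otimes F\to0.
\end{equation}
Let $\theta(F_2):\rH^0(\kI^{-1}\otimes F)\to\rH^1(F)$ be its connecting map.

\begin{prop}[Cf. {\cite[Proposition~1.6]{Kahn}, \cite[Proposition~2.12]{dg}}]\label{poles}
A generically generated bundle $\kF\in\VB(\tA)$ is full if and only if $\theta=\theta(\kF/\kI^2\kF)$ is injective.
\end{prop}
\begin{proof}
The modules $M_n=\rH^0(\kI^{-n}\kF)$ increase with $n$, and their union is $\rH^0(U,\kF)$ by Lemma~\ref{nak}. The first two terms of \eqref{seq} are $\kF/\kI\kF$ and $\kI^{-1}\kF/\kI\kF$. As $\rH^1(\kI\kF)=0$, their modules of sections are $M_0/M_{-1}$ and $M_1/M_{-1}$. Hence $\ker\theta\simeq M_1/M_0$.

By Proposition~\ref{full}, it remains to show that $M_n=M_{n-1}$ implies $M_{n+1}=M_n$. If $s\in M_{n+1}$, then $\rH^0(\kI)s\subseteq M_n=M_{n-1}$. By Lemma~\ref{vanish}, $\rH^0(\kI)$ generates $\kI$ in codimension $1$. So $\kI s\subseteq\kI^{1-n}\kF$, that is, $s\in M_n$.
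\end{proof}

For $\kF,\kG\in\VB(\tA)$ there is an exact sequence, functorial in $\kG$,
\begin{multline}\label{long}
 \Hom(\kF,\kG)\to\Hom_\La(\ol\kF,\ol\kG)\xrightarrow{\ \delta\ }\Ext^1(\kF,\kI\kG)\\
 \xrightarrow{\ \iota\ }\Ext^1(\kF,\kG)\xrightarrow{\ \rho\ }\Ext^1(\kF,\ol\kG)\to0.
\end{multline}

\begin{prop}\label{key}
Let $\kI$ be a reduction cycle. If $\kF$ is full and $\kG$ is generically generated, then $\iota=0$. Thus $\delta$ is surjective and $\rho$ is bijective.
\end{prop}
\begin{proof}
Consider the commutative square of local cohomology maps
\[
\begin{CD}
 \rH^0(U,\kI\kF) @>>> \rH^1_E(\kI\kF)\\
 @| @VVV\\
 \rH^0(U,\kF) @>>> \rH^1_E(\kF).
\end{CD}
\]
The top arrow is surjective because $\rH^1(\kI\kF)=0$. The bottom arrow is zero because $\rH^0(\kF)=\rH^0(U,\kF)$. So the right arrow is zero.

A bundle $\kN\in\VB(\tA)$ is maximal Cohen--Macaulay over $\kO$, whence
\[
 \Ext^1_\kO(\kN,\om)=\rH^1(\sHom_\kO(\kN,\om))=\rH^1(\sHom(\kN,\om_{\tA})).
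\]
By (C), the inclusion $\sHom(\kF,\om_{\tA})\subseteq\sHom(\kI\kF,\om_{\tA})$ therefore induces zero on $\rH^1$. In terms of the divisorial ideal $\kW=\kI^{-1}\om_{\tA}$, this inclusion reads $\sHom(\kF,\kI\kW)\subseteq\sHom(\kF,\kW)$. So $\iota=0$ when $\kG$ is replaced by $\kW$.

The resolution $0\to\kI\to\tA\to\La\to0$ gives $\om_\La=\kW/\kI\kW$. Since divisorial ideals commute,
\[
 \om_\La^\vee=\sHom(\kW,\La)=\kW^{-1}/\kW^{-1}\kI=\ol{\kW^{-1}}.
\]
By Lemma~\ref{vanish} there is an almost surjection $k\tA\to\kW^{-1}$. Tensoring with $\kW$ gives an almost surjection $k\kW\to\tA$, and hence there is an almost surjection $l\kW\to\kG$. It induces a commutative square
\[
\begin{CD}
 l\Ext^1(\kF,\kI\kW) @>0>> l\Ext^1(\kF,\kW)\\
 @VVV @VVV\\
 \Ext^1(\kF,\kI\kG) @>\iota>> \Ext^1(\kF,\kG)
\end{CD}
\]
whose left arrow is surjective by Lemma~\ref{onto}. So $\iota=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.13]{dg}; cf. \cite[Theorem~1.4]{Kahn}}]\label{main}
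For a weak reduction cycle $\kI$, the full bundles over $\La$ are exactly those $F\in\VB(\La)$ for which
\begin{enumerate}
\item $F$ is generically generated, and
\item $F\simeq\ol{F_2}$ for some $F_2\in\VB(\La_2)$ with $\theta(F_2)$ injective.
\end{enumerate}
For a reduction cycle $\kI$, full bundles over $\tA$ with isomorphic reductions are isomorphic. In this case $R_\kI$ gives a bijection from the isomorphism classes in $\CM(A)$ onto those of full bundles over $\La$.
\end{theorem}
\begin{proof}
If $F=\ol\kF$ with $\kF$ full, then (1) and (2) hold by Propositions~\ref{full} and~\ref{poles}. Conversely, given (1) and (2), lift $F_2$ to $\kF\in\VB(\tA)$ by Lemma~\ref{lift}. Then $\kF$ is generically generated by Lemma~\ref{vanish}, and full by Proposition~\ref{poles}.

Now suppose that $\kI$ is a reduction cycle, that $\kF$ and $\kG$ are full, and that $f:\ol\kF\to\ol\kG$ is an isomorphism. Choose an almost surjection $s:\kP\to\kG$ with $\kP=m\tA$. Both maps in
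\[
 \Hom_\La(\ol\kF,\ol\kP)\xrightarrow{\ \delta\ }\Ext^1(\kF,\kI\kP)\xrightarrow{\ s_*\ }\Ext^1(\kF,\kI\kG)
\]
are surjective, by Proposition~\ref{key} and Lemma~\ref{onto}. So $\delta(f)=s_*\delta(h)=\delta(\bar sh)$ for some $h:\ol\kF\to\ol\kP$. By \eqref{long}, there is $g:\kF\to\kG$ with
\[
 f=\bar g+\bar sh.
\]

Put $p=(g\ \ s):\kF\oplus\kP\to\kG$ and $j=\binom1h:\ol\kF\to\ol\kF\oplus\ol\kP$. Then $\bar pj=f$ is invertible, so $\bar p$ is a split surjection and $\ker\bar p\simeq\coker j\simeq m\La$. Lemma~\ref{nak} gives an exact sequence of vector bundles
\begin{equation}\label{split}
 0\to\kK\to\kF\oplus\kP\xrightarrow{\ p\ }\kG\to0
\end{equation}
whose reduction is split exact, with $\ol\kK\simeq m\La$. By Lemma~\ref{vanish}, $\rH^1(\kI\kK)=0$. So a basis of $\ol\kK$ lifts to sections of $\kK$, and $\kK\simeq\kP$ by Lemma~\ref{nak}.

Since the reduction of \eqref{split} splits, the map $\kK\to\ol\kK$ extends to $\kF\oplus\kP$. This means that the class of \eqref{split} is killed by $\rho:\Ext^1(\kG,\kK)\to\Ext^1(\kG,\ol\kK)$. As $\kG$ is full and $\kK$ is free, $\rho$ is injective by Proposition~\ref{key}. Therefore \eqref{split} splits, and
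\[
 \kF\oplus\kP\simeq\kG\oplus\kP.
\]
Taking global sections and applying (D), we obtain $\rH^0(\kF)\simeq\rH^0(\kG)$. By Proposition~\ref{full}, these are the Cohen--Macaulay modules from which $\kF$ and $\kG$ arise. So $\kF\simeq\kG$, and $R_\kI$ is injective on isomorphism classes.
\end{proof}

Since $\sHom(\kF,\ol\kG)=\sHom_\La(\ol\kF,\ol\kG)$, the bijectivity of $\rho$ in Proposition~\ref{key} also gives the usual companion to the theorem, now for two bundles instead of one.

\begin{corol}[Cf. {\cite[Corollary~1.10]{Kahn}, \cite[Corollary~2.14]{dg}}]
Let $\kI$ be a reduction cycle and $\kF,\kG\in\VB(\tA)$. If $\kF$ is full and $\kG$ is generically generated, then $\Ext^1_{\tA}(\kF,\kG)\simeq\Ext^1_\La(\ol\kF,\ol\kG)$.
\end{corol}

\end{document}
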